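\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}

\begin{document}

\title{\bf Spectral radius, cliques and rigidity of graphs in $R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Fan, Huang and Lin found sharp spectral radius conditions under which a $2$-connected (resp. $3$-connected) graph with minimum degree $\delta\geq 6$ and order $n\geq 2\delta+4$ is rigid (resp. globally rigid) in $R^2$. We give a short proof of their rigidity theorem, valid for all $\delta\geq 4$. It uses one averaging argument on the Perron vector and the rigidity of two small graphs, the diamond and the triangular prism. No combinatorial characterization of rigidity is needed. We also give a short proof of their companion theorem on global rigidity.

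\section{Introduction}

A graph drawn in the plane can be regarded as a structure of bars and joints, and rigidity theory asks whether the lengths of the bars determine its shape. Throughout, graphs are finite and simple, and rigidity refers to $R^2$.

A \emph{framework} $(G,p)$ consists of a graph $G=(V,E)$ and a map $p:V\to R^2$. It is \emph{generic} if its $2|V|$ coordinates are algebraically independent over $\mathbb Q$. Frameworks $(G,p)$ and $(G,q)$ are \emph{equivalent} if $\|p(u)-p(v)\|=\|q(u)-q(v)\|$ for all $uv\in E$, and \emph{congruent} if this holds for all $u,v\in V$. We call $G$ \emph{rigid} if, for each generic $p$, all equivalent frameworks sufficiently close to $(G,p)$ are congruent to it. We call $G$ \emph{globally rigid} if some generic $(G,p)$ is congruent to every framework equivalent to it, and \emph{redundantly rigid} if deleting any one edge leaves a rigid graph.

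Rigid graphs were characterized by Laman \cite{La} and, in terms of covers, by Lov\'asz and Yemini \cite{LY}, who deduced that $6$-connectivity forces rigidity. Jackson and Jord\'an \cite{JJ} showed that it also forces global rigidity. Later, Cioab\u{a}, Dewar and Gu \cite{CDG} obtained sufficient conditions for both properties from the algebraic connectivity.

Fan, Huang and Lin \cite{FHL} turned to the \emph{spectral radius} $\rho(G)$, the largest eigenvalue of the adjacency matrix $A(G)$. Their proofs start from a partition condition of Gu \cite{Gu}, and treat the possible partitions case by case, using edge estimates and the characteristic polynomials of quotient matrices. Recently, Tang and Zhang \cite{TZ} used matroid union to give a spectral condition for packing rigid subgraphs. Their result assumes no connectivity and has a larger threshold, so it does not contain those of \cite{FHL}. This leaves the following question.

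\begin{prob}
Can rigidity be deduced from the spectral radius directly, without a combinatorial characterization of rigid graphs?
\end{prob}

Write $B^i_{n,a}$ for the graph formed by two disjoint cliques of orders $a$ and $n-a$ together with $i$ independent edges between them. We answer the question by a direct proof of the main theorem of \cite{FHL}. It is stated there for $\delta\geq 6$, while our proof needs only $\delta\geq 4$.

\begin{thm}\label{thm1}
Suppose that $G$ is $2$-connected, with minimum degree $\delta\geq 4$ and $n\geq 2\delta+4$ vertices, and that $\rho(G)\geq\rho(B^2_{n,\delta+1})$. Then $G$ is rigid or $G\cong B^2_{n,\delta+1}$.
\end{thm}

The idea is to add edges to $G$ for as long as it stays non-rigid. In the resulting graph, a spectral radius $\rho>n/2$ forces a clique of order greater than $\rho$ (Lemma \ref{lem:clique}). This clique misses at most $\delta+1$ vertices, and the minimum degree then determines the rest of the graph.

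The same setting gives a short proof of the companion theorem of \cite{FHL}. For this one we do use the classical characterizations of rigidity and global rigidity.

\begin{thm}\label{thm2}
Suppose that $G$ is $3$-connected, with minimum degree $\delta\geq 6$ and $n\geq 2\delta+4$ vertices, and that $\rho(G)\geq\rho(B^3_{n,\delta+1})$. Then $G$ is globally rigid or $G\cong B^3_{n,\delta+1}$.
\end{thm}

The remaining result of \cite{FHL}, on minimally rigid graphs, is independent of these two and already has a short proof. We do not treat it here.

\section{Proof of Theorem \ref{thm1}}

The \emph{diamond} consists of two triangles sharing an edge. The \emph{prism} consists of two disjoint triangles joined by three independent edges. Both are well known to be rigid, and we recall why. Once the shared edge of a diamond is fixed, each other vertex has only two possible positions. Once one triangle of a prism is fixed, the other can rotate or translate infinitesimally only if the lines of the three joining edges are concurrent or parallel. This fails generically, and infinitesimal rigidity implies rigidity \cite{AR}.

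Call a graph \emph{maximally non-rigid} if it is not rigid but becomes rigid when any missing edge is added. Such a graph is not complete, and every non-rigid graph is a spanning subgraph of one. Passing to such a supergraph is a standard device (see \cite{LY,JLV}), and the first lemma collects familiar properties of rigid components. Part (ii) also underlies the clique process of \cite{BBM}.

\begin{lem}\label{lem:max}
Let $H=(V,E)$ be maximally non-rigid, and let $X$ be a maximal clique of $H$.
\begin{enumerate}
\item[\rm(i)] The vertex set of any rigid subgraph of $H$ is a clique.
\item[\rm(ii)] Each vertex outside $X$ has at most one neighbor in $X$. Consequently, every edge of $H$ lies in exactly one maximal clique.
\item[\rm(iii)] If $H$ is $2$-connected and $Y=V\setminus X$ is a clique, then the edges between $X$ and $Y$ are independent, and there are at most two of them.
\end{enumerate}
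\end{lem}

\begin{proof}
(i) Let $u,v$ be distinct vertices of a rigid subgraph. Near a generic framework, the edge lengths of $H$ already determine the distance between $u$ and $v$. So $H+uv$ is not rigid either, and $uv\in E$ by maximality.

(ii) Suppose that $w\notin X$ has two neighbors $u,v\in X$. For every other $t\in X$, the vertices $w,u,v,t$ span a diamond, so $wt\in E$ by (i). Then $X\cup\{w\}$ is a clique, a contradiction. It follows that any other maximal clique shares at most one vertex with $X$.

(iii) Suppose that $w\in X$ has two neighbors in $Y$. By (ii), applied to a maximal clique containing $Y$, the vertex $w$ is adjacent to all of $Y$. By (ii) again, no other vertex of $X$ has a neighbor in $Y$. Then $w$ is a cut vertex, a contradiction. Together with (ii), this shows that the edges between $X$ and $Y$ are independent. The ends of three such edges would span a prism without forming a clique, contrary to (i).
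\end{proof}

For a connected graph with $n$ vertices, $m$ edges and spectral radius $\rho$, let $f$ be the positive eigenvector for $\rho$ whose entries sum to $1$, and put $f(X)=\sum_{v\in X}f(v)$. Summing the entries of $Af=\rho f$ gives
\begin{equation}\label{eq:sum}
\sum_{v}d(v)f(v)=\rho .
\end{equation}
We also use two textbook facts: $\rho\geq 2m/n$, and every proper subgraph of a connected graph has strictly smaller spectral radius. The next lemma is the new step.

\begin{lem}\label{lem:clique}
Let $H$ be a connected maximally non-rigid graph of order $n$. If $\rho=\rho(H)>n/2$, then $H$ has a clique of order greater than $\rho$.
\end{lem}

\begin{proof}
In the sums below, $X$ ranges over the maximal cliques of $H$, all of which have at least two vertices. By Lemma \ref{lem:max}(ii), $d(v)=\sum_{X\ni v}(|X|-1)$. Hence (\ref{eq:sum}) gives
\[
\sum_X(|X|-1)\Big(f(X)-\frac{|X|}{n}\Big)=\sum_v d(v)\Big(f(v)-\frac1n\Big)=\rho-\frac{2m}{n}\geq 0 .
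\]
So some maximal clique $X$, of order $x$ say, has $f(X)\geq x/n$. Sum the eigenvalue equations over $X$. By Lemma \ref{lem:max}(ii),
\[
\rho f(X)=\sum_v|N(v)\cap X|\,f(v)\leq (x-1)f(X)+\big(1-f(X)\big).
\]
Therefore
\[
\rho\leq x-2+\frac{1}{f(X)}\leq x-2+\frac nx<x-2+\frac{2\rho}{x},
\]
which rearranges to $(x-2)(x-\rho)>0$. As $x\geq 2$, we get $x>\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Assume that $G=(V,E)$ is not rigid, and extend it to a maximally non-rigid graph $H$ on $V$. Then $H$ is $2$-connected, its degrees are at least $\delta$, and
\[
\rho(H)\geq\rho(B^2_{n,\delta+1})>\rho(K_{n-\delta-1})=n-\delta-2\geq n/2 .
\]
By Lemma \ref{lem:clique}, $H$ has a maximal clique $X$ with $|X|\geq n-\delta-1$. The set $Y=V\setminus X$ is nonempty and has at most $\delta+1$ vertices. By Lemma \ref{lem:max}(ii), each of them has at least $\delta-1\geq 3$ neighbors in $H[Y]$, and hence is nonadjacent to at most one other vertex of $Y$.

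We claim that $Y$ is a clique of $H$. If $u,v\in Y$ are nonadjacent, take three neighbors of $u$ in $Y$. All three are adjacent to $v$, and some two of them are adjacent to each other. Thus $u$ and $v$ lie in a diamond, contrary to Lemma \ref{lem:max}(i).

By Lemma \ref{lem:max}(iii), $X$ and $Y$ are joined by at most two edges, and these are independent. As $|Y|\geq 4$, some vertex of $Y$ has all its neighbors in $Y$, which forces $|Y|=\delta+1$. So $H$, and with it $G$, is a spanning subgraph of $B^2_{n,\delta+1}$. Since $\rho(G)\geq\rho(B^2_{n,\delta+1})$, we conclude that $G\cong B^2_{n,\delta+1}$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We quote two classical theorems. A \emph{cover} of a graph is a family of vertex sets, each of size at least two, such that every edge has both ends in some member.

\begin{lem}[Connelly \cite{Co}; Jackson and Jord\'an \cite{JJ}]\label{lem:JJ}
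Every $3$-connected redundantly rigid graph is globally rigid.
\end{lem}

\begin{lem}[Lov\'asz and Yemini \cite{LY}]\label{lem:LY}
A graph of order $n\geq 2$ is rigid if and only if each of its covers $\mathcal X$ satisfies $\sum_{X\in\mathcal X}(2|X|-3)\geq 2n-3$.
\end{lem}

The next lemma takes the place of Lemma \ref{lem:clique}. The weight count in its proof is the one that Lov\'asz and Yemini \cite{LY} used for $6$-connected graphs (see also \cite{JSS}). If $e$ is already an edge of $H$, then $H+e$ means $H$.

\begin{lem}\label{lem:two}
Let $H$ be maximally non-rigid, and let $e$ be a pair of its vertices. If $H+e$ is connected and all its degrees are at least $\delta\geq 6$, then $H$ has two distinct maximal cliques of order at least $\delta+1$.
\end{lem}

\begin{proof}
Let $n$ be the order of $H$. By Lemma \ref{lem:LY}, $H$ has a cover with $\sum(2|X|-3)\leq 2n-4$. Its members are cliques of $H$, because by the same lemma an edge added inside a member would leave the graph non-rigid. Adjoining the pair $e$ gives a cover $\mathcal X$ of $H+e$. Put $w(v)=\sum_{X\in\mathcal X,\,X\ni v}(2-3/|X|)$. Then
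\begin{equation}\label{eq:w}
\sum_v w(v)=\sum_{X\in\mathcal X}(2|X|-3)\leq 2n-3 .
\end{equation}

Call a vertex $v$ \emph{private} if it lies in only one member $X$ of $\mathcal X$. In that case $X$ is the closed neighborhood of $v$ in $H+e$. So $|X|\geq\delta+1$, $X\neq e$, and $X$ is a maximal clique of $H$. It is therefore enough to find two members containing private vertices.

A vertex $v$ that is not private lies in members of sizes $s_1\geq\dots\geq s_t\geq 2$, where $t\geq 2$ and $\sum_i(s_i-1)\geq 6$. If $t=3$ then $s_1\geq 3$, and if $t=2$ then $s_2\geq 3$ or $s_1\geq 6$. The increasing function $2-3/s$ takes the values $\frac12,1,\frac32$ at $s=2,3,6$, so $w(v)\geq 2$ for every $t\geq 2$.

Suppose that all private vertices lie in one member $X$. Since $H$ is not complete, $X\neq V(H)$. Hence some edge of $H+e$ leaves $X$, and its end in $X$ is not private. Then $\sum_v w(v)\geq 2n-3(|X|-1)/|X|>2n-3$, contrary to (\ref{eq:w}).
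\end{proof}

As in \cite{FHL,TZ}, we pass from the spectral radius to the number of edges by the following known bound. We include a proof, which takes two lines.

\begin{lem}[Hong, Shu and Fang \cite{HSF}; Nikiforov \cite{Ni}]\label{lem:HSF}
A connected graph with $n$ vertices, $m$ edges, minimum degree $\delta$ and spectral radius $\rho$ satisfies $(\rho+1)(\rho-\delta)\leq 2m-n\delta$.
\end{lem}

\begin{proof}
For each vertex $v$ we have $(\rho+1)f(v)=f(N(v)\cup\{v\})\leq 1$. By (\ref{eq:sum}), it follows that $\rho-\delta=\sum_v(d(v)-\delta)f(v)\leq(2m-n\delta)/(\rho+1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Put $a=\delta+1$ and $b=n-a$, so that $b>a$. Since $\rho(G)>\rho(K_b)=b-1$, Lemma \ref{lem:HSF} gives $2m>n(a-1)+b(b-a)$, that is,
\begin{equation}\label{eq:non}
\binom n2-m<ab .
\end{equation}

Assume that $G=(V,E)$ is not globally rigid. By Lemma \ref{lem:JJ}, $G-e$ is non-rigid for some edge $e$. Extend $G-e$ to a maximally non-rigid graph $H$ on $V$. Then $G\subseteq H+e$, and $H$ is $2$-connected because $G-e$ is. Let $X$ and $X'$ be the maximal cliques given by Lemma \ref{lem:two}. Put $Y=X'\setminus X$ and $Z=V\setminus(X\cup Y)$, and let $x,y,z$ be the sizes of $X,Y,Z$. Then $x\geq a$, and $y\geq\delta$ by Lemma \ref{lem:max}(ii).

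{\flushleft\bf Claim.} $Z=\emptyset$.

Suppose not. By Lemma \ref{lem:max}(ii), in $H$ each vertex of $Y\cup Z$ has at most one neighbor in $X$, and each vertex of $Z$ has at most one neighbor in $Y$. So in $G$ a vertex of $Z$ has at most three neighbors outside $Z$, whence $z\geq\delta-2\geq 4$ and $a\leq x\leq b$. Counting nonadjacent pairs, and subtracting one for $e$, we find
\[
\begin{aligned}
\binom n2-m&\geq (y+z)(x-1)+z(y-1)-1\\
&=x(n-x)+(y-2)(z-1)-3>x(n-x)\geq ab .
\end{aligned}
\]
This contradicts (\ref{eq:non}) and proves the claim.

\medskip
By Lemma \ref{lem:max}(iii), at most three edges of $G$ join $X$ and $Y$. In particular, some vertex of $Y$ has all its neighbors in $Y$, so $y\geq a$. Since $G$ is $3$-connected, no two vertices meet all the joining edges. Hence there are exactly three of them, and they are independent. The maximum degree of $G$ is then at most $\max\{x,y\}$, so
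\[
b-1<\rho(G)\leq\max\{x,y\}\leq b .
\]
Thus $\{x,y\}=\{a,b\}$, and $G$ is a spanning subgraph of $B^3_{n,\delta+1}$. Since $\rho(G)\geq\rho(B^3_{n,\delta+1})$, we conclude that $G\cong B^3_{n,\delta+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} L. Asimow, B. Roth, The rigidity of graphs II, J. Math. Anal. Appl. 68 (1979) 171--190.

\bibitem{BBM} J. Balogh, B. Bollob\'as, R. Morris, Graph bootstrap percolation, Random Structures Algorithms 41 (2012) 413--440.

\bibitem{CDG} S.M. Cioab\u{a}, S. Dewar, X. Gu, Spectral conditions for graph rigidity in the Euclidean plane, Discrete Math. 344 (2021) 112527.

\bibitem{Co} R. Connelly, Generic global rigidity, Discrete Comput. Geom. 33 (2005) 549--563.

\bibitem{FHL} D. Fan, X. Huang, H. Lin, Spectral radius and (globally) rigidity of graphs in $R^2$, arXiv:2205.13393. Published as: Spectral radius conditions for the rigidity of graphs, Electron. J. Combin. 30(2) (2023) P2.14.

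\bibitem{Gu} X. Gu, Spanning rigid subgraph packing and sparse subgraph covering, SIAM J. Discrete Math. 32 (2018) 1305--1313.

\bibitem{HSF} Y. Hong, J. Shu, K. Fang, A sharp upper bound of the spectral radius of graphs, J. Combin. Theory Ser. B 81 (2001) 177--183.

\bibitem{JJ} B. Jackson, T. Jord\'an, Connected rigidity matroids and unique realizations of graphs, J. Combin. Theory Ser. B 94 (2005) 1--29.

\bibitem{JSS} B. Jackson, B. Servatius, H. Servatius, The 2-dimensional rigidity of certain families of graphs, J. Graph Theory 54 (2007) 154--166.

\bibitem{JLV} T. Jord\'an, X. Liu, S. Vill\'anyi, Degree sum conditions for graph rigidity, arXiv:2510.25689.

\bibitem{La} G. Laman, On graphs and rigidity of plane skeletal structures, J. Engrg. Math. 4 (1970) 331--340.

\bibitem{LY} L. Lov\'asz, Y. Yemini, On generic rigidity in the plane, SIAM J. Algebraic Discrete Methods 3 (1982) 91--98.

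\bibitem{Ni} V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, Combin. Probab. Comput. 11 (2002) 179--189.

\bibitem{TZ} X. Tang, W. Zhang, Spectral radius and edge-disjoint connected factors of graphs, arXiv:2605.23737.

\end{thebibliography}

\end{document}
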